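\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tf}{\mathrm{F}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\go}{\omega}
\newcommand{\gl}{\lambda}
\newcommand{\gz}{\zeta}

\title[Exact critical asymptotics for pinning]{Exact critical asymptotics for the pinning model in a correlated block environment}
\author{Claude}
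\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the pinning model in an environment made of neutral and repulsive blocks with power-law distributed lengths. Berger and Lacoin found the critical behavior of its quenched free energy up to constants depending on the disorder strength $\gb$. We find the exact equivalent as the pinning parameter $h$ tends to $0$, together with its corrections down to a relative error $o(1/|\log h|)$. The formula does not involve $\gb$. It holds for every loop exponent $\ga>0$, uniformly in $\gb\ge h^\sigma$ for any $\sigma\in(0,1)$, and changing $\gb$ in this range multiplies the free energy by only $1+O(h^\gd)$. We also prove that the number of contacts at the critical point converges in law, and that the limit has the tail exponent conjectured by Berger and Lacoin.
\end{abstract}

\maketitle

\section{Introduction}

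\subsection{Physical motivations}
Slowly decaying correlations in a random medium can change the nature of a phase transition \cite{WH}. For a polymer binding to a line, this question is raised by DNA, whose sequence is correlated over long distances \cite{Peng}. A strongly correlated line contains long favorable pieces, and near the transition a few of them may carry all of the free energy. Berger and Lacoin \cite{BL} introduced a model in which this happens. We determine how long a piece must be to be worth a visit, precisely enough to compute the free energy near the transition.

\subsection{Definition of the model}
Let $\tau=(\tau_n)_{n\ge0}$ be a renewal process of law $\bP$ with $\tau_0=0$, identified with its range. We assume that $K(n):=\bP(\tau_1=n)$ is positive for all $n\ge1$, that $\sum_{n\ge1}K(n)=1$, and that
\begin{equation}\label{K}
K(n)\sim c_K\,n^{-(1+\ga)}\qquad\text{for some }\ga>0.
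\end{equation}
The value $\ga=1$ is allowed. We write
\[
a:=\ga\wedge1,\qquad \bar K(n):=\bP(\tau_1>n),\qquad L_N:=|\tau\cap[1,N]|.
\]

Under a second law $\bbP$, let $\xi_1,\eta_1,\xi_2,\eta_2,\dots$ be i.i.d.\ positive integers with
\begin{equation}\label{xi}
\bbP(\xi_1=n)\sim\tilde c\,n^{-(1+b)}\qquad\text{for some }b>1.
\end{equation}
Put $T_0:=0$, $T_i:=T_{i-1}+\xi_i+\eta_i$ and $\mu:=\bbE[T_1]$. The integer intervals $I_i:=(T_{i-1},T_{i-1}+\xi_i]$ are called \emph{stretches}. We set $\go_n=0$ if $n$ belongs to a stretch and $\go_n=-1$ otherwise. This is the environment of \cite{BL} in its alternating form, with $b$ standing for the exponent called $\tilde\ga$ there. We need the two functions
\begin{equation}\label{rhoPhi}
\rho(t):=\frac{\bbP(\xi_1>t)}{\mu}\sim c_\rho\,t^{-b},\qquad
\Phi(t):=\frac{\bbE[(\xi_1-t)_+]}{\mu}\sim\frac{c_\rho}{b-1}\,t^{1-b},
\end{equation}
where $c_\rho:=\tilde c/(b\mu)$. The first is the number of stretches longer than $t$ per unit length.

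For $\gb\ge0$ and $h\in\mathbb R$, the polymer measure is given by
\[
\frac{\mathrm d\bP^{\go,\gb}_{N,h}}{\mathrm d\bP}(\tau):=\frac1{Z^{\go,\gb}_{N,h}}\exp\Big(\sum_{n=1}^N(h+\gb\go_n)\ind_{\{n\in\tau\}}\Big),
\]
where the partition function $Z^{\go,\gb}_{N,h}$ is the normalizing constant.

\subsection{The homogeneous model}
For $\gb=0$ the free energy $\tf(h):=\lim_NN^{-1}\log Z^{\go,0}_{N,h}$ is explicit.

\begin{proposition}[\cite{Fisher}, {\cite[Chapter 2]{Book}}]\label{homo}
One has $\tf(h)=0$ for $h\le0$. For $h>0$, $\tf(h)$ solves $\bE[e^{-\tf(h)\tau_1}]=e^{-h}$, and as $h\downarrow0$,
\[
\tf(h)\sim\begin{cases}
\big(\ga h/(c_K\Gamma(1-\ga))\big)^{1/\ga}&\text{if }\ga<1,\\
h/(c_K|\log h|)&\text{if }\ga=1,\\
h/\bE[\tau_1]&\text{if }\ga>1.
\end{cases}
\]
\end{proposition}

We write $\ell:=1/\tf(h)$ for the correlation length. For small $h$, in all three cases,
\begin{equation}\label{hell}
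c\,\ell^{-a}\le h\le C\ell^{-a}\log\ell.
\end{equation}

\subsection{Known results on the disordered model}
The quenched free energy
\[
\tf(\gb,h):=\lim_{N\to\infty}N^{-1}\log Z^{\go,\gb}_{N,h}
\]
exists almost surely and is deterministic; see \cite[Theorem 4.6]{Book} and \cite[Proposition 1.4]{BL}. (We quote \cite{BL} with its arXiv numbering.) The main theorem of Berger and Lacoin is the following.

\begin{theorem}[{\cite[Theorem 1.5]{BL}}]\label{thBL}
Let $\ga\ne1$ and $\gb>0$. There are positive constants $c(\gb),C(\gb)$ such that, for small $h>0$,
\[
c(\gb)\,h^{b/a}|\log h|^{1-b}\le\tf(\gb,h)\le C(\gb)\,h^{b/a}|\log h|^{1-b}.
\]
\end{theorem}

Two exponents will appear throughout:
\begin{equation}\label{exponents}
\kappa:=b(1+\ga)-1-a,\qquad \chi:=\frac{b(1+\ga)-1}{a}=1+\frac\kappa a .
\end{equation}
Note that $\kappa>b-1$ and $\chi>b$. At $h=0$, Berger and Lacoin proved that $L_N$ is tight for almost every $\go$. They also placed the probability of having $k$ contacts between $k^{-\chi-\gep}$ and $k^{-b(1\vee\ga)+\gep}$, for $k$ large and below a power of $N$. They conjectured that $\chi$ is the true exponent \cite[Theorem 1.7, Proposition 1.8, Remark 1.9]{BL}.

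\subsection{Main results and comparison with earlier work}
Let $\gamma$ be Euler's constant, and define the length
\begin{equation}\label{th}
t_h:=\ell\left[\log\frac{ah}{c_K\ell}+(1+\ga)\Big(b\log(\kappa\,\ell\log\ell)-\log c_\rho-\gamma\Big)\right].
\end{equation}
By \eqref{hell}, $t_h\sim\kappa\,\ell\log\ell$.

\begin{theorem}\label{main}
Let $\ga>0$, $b>1$ and $\sigma\in(0,1)$. As $h\downarrow0$, uniformly in $\gb\ge h^\sigma$,
\begin{equation}\label{main1}
\tf(\gb,h)\sim\frac{c_\rho}{b-1}\;\tf(h)^b\,\big(\kappa\,|\log\tf(h)|\big)^{1-b},
\end{equation}
and more precisely
\begin{equation}\label{main2}
\tf(\gb,h)=\tf(h)\,\Phi(t_h)\Big(1+o\big(|\log h|^{-1}\big)\Big).
\end{equation}
Moreover, there is $\gd>0$ such that, uniformly in $\gb,\gb'\ge h^\sigma$,
\begin{equation}\label{main3}
\tf(\gb,h)=\tf(\gb',h)\big(1+O(h^\gd)\big).
\end{equation}
\end{theorem}

Thus, for $\ga\ne1$, the ratio $\tf(\gb,h)/(h^{b/a}|\log h|^{1-b})$ bounded in Theorem \ref{thBL} converges, and its limit is the same for all $\gb>0$. The limit equals
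\begin{align*}
&\frac{c_\rho}{b-1}\Big(\frac{\ga}{c_K\Gamma(1-\ga)}\Big)^{b/\ga}\Big(\frac{(b-1)(1+\ga)}{\ga}\Big)^{1-b}&&\text{if }\ga<1,\\
&\frac{c_\rho}{b-1}\,\bE[\tau_1]^{-b}\,\big(b(1+\ga)-2\big)^{1-b}&&\text{if }\ga>1.
\end{align*}
For $\ga=1$ the free energy is of order $h^b|\log h|^{1-2b}$.

\begin{rem}
If $\ga\neq1$ and $\rho(t)=c_\rho t^{-b}(1+o(1/\log t))$, then \eqref{main2} is the three-term expansion
\[
\tf(\gb,h)=\frac{c_\rho}{b-1}\,\ell^{-b}\Big(\kappa\log\ell+b(1+\ga)\log\log\ell+C_*+o(1)\Big)^{1-b},
\]
with a constant $C_*$ that can be read off \eqref{th}. The restriction $\sigma<1$ is essentially optimal: for $\gb\le h/2$ one has $\tf(\gb,h)\ge\tf(h/2)$, which is of order $\tf(h)$.
\end{rem}

The same method identifies the law of the number of contacts at the critical point. Set
\[
p_k:=\bE\Big[\exp\Big(\gb\sum_{i=1}^k\go_{\tau_i}\Big)\Big],\qquad S:=\sum_{k\ge0}p_k .
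\]

\begin{theorem}\label{contacts}
Let $\ga>0$, $b>1$ and $\gb>0$. For almost every $\go$:
\begin{itemize}
\item[(i)] $p_k=k^{-\chi+o(1)}$ as $k\to\infty$, and in particular $S<\infty$;
\item[(ii)] as $N\to\infty$, $Z^{\go,\gb}_{N,0}\sim S\bar K(N)$ and $\bP^{\go,\gb}_{N,0}(L_N=k)\to p_k/S$ for every $k$;
\item[(iii)] $\bP^{\go,\gb}_{N,0}(L_N=k)=k^{-\chi+o(1)}$ as $k\to\infty$, uniformly in $N\ge k^{\chi/a}$.
\end{itemize}
\end{theorem}

This confirms the conjectured exponent. The range in (iii) is narrower than the one in which the bounds of \cite{BL} are stated. For $\ga>1$ a boundary effect makes this unavoidable; see Remark \ref{boundary}.

To our knowledge, Theorem \ref{thBL} was until now the most precise estimate of the free energy of this model. Berger \cite{B14} obtained bounds for general binary environments with large favorable regions, without identifying constants. Other work on correlated pinning treats Gaussian disorder \cite{B13,GLZ,SWW} or rewards placed on a renewal set \cite{CCP}, and concerns disorder relevance, the localized phase or scaling limits. Poisat and Simenhaus \cite{PS} found the asymptotics of the survival probability of a simple random walk among soft obstacles with power-law gaps. Their limit depends on the strength of the obstacles, which the walk has to cross. Our polymer jumps over them, and this explains \eqref{main3}. For the number of contacts with i.i.d.\ disorder in the delocalized phase, see \cite{AZ,Mourrat}.

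\subsection{Strategy of the polymer and ideas of the proofs}
The starting point is the picture of \cite{BL}, an instance of the rare-stretch strategy of \cite{BG,GT}: the polymer visits only stretches of length at least of order $\ell\log\ell$. After summation over the entry and exit points, a stretch of length $n\gg\ell$ has weight close to $\ell e^{n/\ell}/(ah)$. The distances between stretches longer than $t$ are nearly exponential with mean $1/\rho(t)$, so the geometric mean of the probability of a jump between two of them is close to $c_K(e^\gamma\rho(t))^{1+\ga}$. The length $t_h$ balances these quantities: by \eqref{rhoPhi} and \eqref{th},
\begin{equation}\label{balance}
\lim_{h\downarrow0}\ \frac{\ell\,e^{t_h/\ell}}{ah}\;c_K\big(e^\gamma\rho(t_h)\big)^{1+\ga}=1.
\end{equation}
A stretch of length $n>t_h$ then brings a net gain $(n-t_h)/\ell$, which leads to \eqref{main2}. This computation is done in Section \ref{sec:lower}.

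The main work, in Section \ref{sec:upper}, is to show that no other strategy does better. In place of the coarse graining of \cite{BL}, which loses constants, we use two comparisons. First, all the ways of going from one long stretch to another have together almost the same weight as a single jump. Second, stretches shorter than $t_h$ can be deleted one at a time, shortest first, each at a cost governed by its distance to the nearest stretch that is at least as long. Eliminating the weakest element first is the guiding idea of strong disorder renormalization \cite{IM}. Section \ref{sec:contacts} uses the first comparison to prove Theorem \ref{contacts}.

Positive constants $c,C$ may change from line to line. In Sections \ref{sec:lower} and \ref{sec:upper} they depend only on the laws of $\tau_1$ and $\xi_1$ and on the auxiliary exponents.

\section{Lower bound on the free energy}\label{sec:lower}

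A \emph{path} from $x$ to $y$ is a sequence of integers $x=x_0<\dots<x_n=y$, and its \emph{contacts} are $x_1,\dots,x_{n-1}$. Let
\[
Y_N:=\sum_{\text{paths from $0$ to $T_N$}}\ \prod_{i=1}^nK(x_i-x_{i-1})\prod_{i=1}^{n-1}e^{h+\gb\go_{x_i}} .
\]
Since $K(j)\le\bar K(j-1)\le CjK(j)$, we have $Y_N\le Z^{\go,\gb}_{T_N-1,h}\le CT_NY_N$. Hence $T_N^{-1}\log Y_N\to\tf(\gb,h)$ almost surely.

For $\cS\subset\{1,\dots,N\}$, let $Y_N(\cS)$ be the same sum over the paths whose contacts all lie in $\bigcup_{i\in\cS}I_i$. Put
\[
\cS_t:=\{i\le N:\xi_i>t\},\qquad G(t):=\limsup_{N\to\infty}T_N^{-1}\log Y_N(\cS_t).
\]
Statements about $G$ are meant almost surely. The quantity $G(t)$ does not depend on $\gb$, and
\begin{equation}\label{trivial}
\tf(\gb,h)\ge G(t)\qquad\text{for all }\gb\text{ and }t.
\end{equation}
The lower bound in Theorem \ref{main} comes from the following evaluation of the restricted model.

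\begin{proposition}\label{restricted}
As $h\downarrow0$, $G(t_h)=\tf(h)\Phi(t_h)+o(\rho(t_h))$.
\end{proposition}

Let $z(j):=e^h\bE[e^{hL_j}\ind_{\{j\in\tau\}}]$ for $j\ge0$. This is the total weight collected inside a stretch when the first and last contacts in it are at distance $j$. We sum over the number $s$ of sites before the first contact and the number $s'$ of sites after the last one, and define the weight of a stretch of length $n$ as
\[
W(n):=\sum_{s,s'\ge0,\ s+s'<n}z(n-1-s-s').
\]
The next lemma is proved in the appendix. The symbol $*$ denotes convolution on $\{0,1,2,\dots\}$.

\begin{lemma}\label{lemW}
As $h\downarrow0$, uniformly in $n\ge1$,
\begin{equation}\label{W}
W(n)=\frac{\ell\,e^{n/\ell}}{ah}\Big(1+o(1)+O\big(e^{-n/(2\ell)}\big)\Big).
\end{equation}
Moreover, for small $h$ and all $n\ge0$,
\begin{equation}\label{Kz}
(\bar K*z)(n)\le Ce^{n/\ell},\qquad\sum_{s\ge0}\bar K(s)e^{-s/\ell}\le Ch\ell .
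\end{equation}
\end{lemma}

We also use $K^+(d):=\max_{j\ge d}K(j)$ and $K^-(d):=\min_{1\le j\le d}K(j)$. Both are equivalent to $c_Kd^{-(1+\ga)}$ as $d\to\infty$.

\begin{proof}[Proof of Proposition \ref{restricted}]
Write $t=t_h$ and $\rho=\rho(t_h)$. Let $i_1<i_2<\cdots$ be the indices with $\xi_i>t$. Put $\xi'_k:=\xi_{i_k}$ and $\Delta_k:=\min I_{i_k}-\max I_{i_{k-1}}$, with $\xi'_0:=0$ and $\Delta_1:=\min I_{i_1}$. The sequences $(\xi'_k)_{k\ge1}$ and $(\Delta_k)_{k\ge2}$ are i.i.d.\ and independent of each other. Set
\[
A_k^-:=K^-(\Delta_k+\xi'_{k-1}+\xi'_k)\,W(\xi'_k),\qquad A_k^+:=K^+(\Delta_k)\,W(\xi'_k).
\]
Then
\[
K^-(T_N)\prod_{k\le|\cS_t|}A_k^-\ \le\ Y_N(\cS_t)\ \le\ \prod_{k\le|\cS_t|}(1+A_k^+).
\]
On the left we kept the paths that visit every allowed stretch. On the right we used that any jump into $I_{i_k}$ from outside has length at least $\Delta_k$. Since $|\cS_t|/T_N\to\rho$, the ergodic theorem gives
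\begin{equation}\label{sandwich}
\bbE[\log A_2^-]\le\frac{G(t)}\rho\le\bbE[\log A_2^+]+\bbE[\log(1+1/A_2^+)].
\end{equation}

The index $i_1$ is geometric with parameter $\mu\rho$. The variable $\Delta_2$ has the law of $T_{i_1-1}+1+\eta$, where $\eta$ is an independent copy of $\eta_1$. By the strong law of large numbers, $\rho\Delta_2$ converges in law as $h\downarrow0$ to a standard exponential variable. Wald's identity gives $\bbE[\rho\Delta_2]\le\rho\,\bbE[T_{i_1}]=1$. We also have
\[
\bbP(\rho\Delta_2\le u)\le\bbP(i_1\le u/\rho)\le\mu u,\qquad \rho\,\bbE[\xi'_1]=\mu^{-1}\bbE[\xi_1\ind_{\{\xi_1>t\}}]\to0 .
\]
Hence $\log(\rho\Delta_2)$ and $\log(\rho(\Delta_2+\xi_1'+\xi_2'))$ are uniformly integrable, and both expectations tend to $\int_0^\infty e^{-u}\log u\,\mathrm du=-\gamma$.

By \eqref{W} and \eqref{balance}, uniformly in $n>t$,
\begin{equation}\label{logW}
\log W(n)=\frac{n-t}\ell-\log c_K-(1+\ga)(\log\rho+\gamma)+o(1).
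\end{equation}
The functions $\log(K^\pm(d)\,d^{1+\ga}/c_K)$ are bounded on $d\ge1$ and vanish at infinity. It follows that
\[
\bbE[\log A_2^\pm]=\frac{\bbE[\xi_2'-t]}\ell+o(1)=\frac{\tf(h)\Phi(t)}\rho+o(1).
\]

It remains to bound the last term of \eqref{sandwich}. By \eqref{logW}, $1/A_2^+\le C(\rho\Delta_2)^{1+\ga}e^{-(\xi'_2-t)/\ell}$. Using $\log(1+x^{1+\ga})\le(1+\ga)x$ and independence, we get
\[
\bbE[\log(1+1/A_2^+)]\le C\,\bbE\Big[\exp\Big(-\frac{\xi'_2-t}{(1+\ga)\ell}\Big)\Big].
\]
This tends to $0$. Indeed $t/\ell\to\infty$, so $\bbP(\xi_2'>t+u\ell)=\rho(t+u\ell)/\rho(t)\to1$ for each $u>0$.
\end{proof}

\section{Upper bound on the free energy}\label{sec:upper}

We now show that \eqref{trivial} is almost an equality.

\begin{proposition}\label{reduction}
Let $0<\gep<\min\{\frac{b-1}{10b},\frac{1-\sigma}3\}$ and $t'_h:=\gep\,\ell\log\ell$. For small $h$ and all $\gb\ge h^\sigma$,
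\begin{align}
\tf(\gb,h)&\le G(t'_h)+\ell^{-b-a\gep/2},\label{red1}\\
\tf(\gb,h)&\le G(t_h)+C\rho(t_h)/\log\ell.\label{red2}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{trivial}, \eqref{red2} and Proposition \ref{restricted},
\[
\tf(\gb,h)=\tf(h)\Phi(t_h)+o(\rho(t_h)).
\]
The ratio $\tf(h)\Phi(t_h)/\rho(t_h)$ is of order $\log\ell$, so \eqref{main2} holds. Then \eqref{main1} follows from \eqref{rhoPhi} and $t_h\sim\kappa\ell\log\ell$. Since $G$ does not depend on $\gb$, \eqref{trivial} and \eqref{red1} give $|\tf(\gb,h)-\tf(\gb',h)|\le\ell^{-b-a\gep/2}$. With \eqref{main1} and \eqref{hell}, this yields \eqref{main3} with $\gd=\gep/3$.
\end{proof}

\subsection{Rough and finer bounds between long stretches}\label{sec:exc}
In this subsection $\gep\in(0,1/10)$ is fixed and $\ell$ is a free large parameter, so that the results can be used again in Section \ref{sec:contacts}. We introduce three lengths and two numbers of steps:
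\begin{equation}\label{scales}
\begin{gathered}
M:=\ell^{1-4\gep},\qquad q:=\lceil\ell^{1-3\gep}\rceil,\qquad R:=\lceil(2\mu+1)q\rceil,\\
\gl:=\ell^{a(1-2\gep)},\qquad n_0:=\ell^{a(1-\gep)} .
\end{gathered}
\end{equation}
A stretch is \emph{long} if its length exceeds $M$, and \emph{short} otherwise. Let $B$ be the union of the long stretches, and let $\cO$ be the complement in $\Z$ of the union of the short ones. A path traveling between two long stretches sees the sites of $\cO$ as obstacles.

Call an index $i\ge1$ \emph{exceptional} if $\sum_{j=i}^{i+q-1}\xi_j\ind_{\{\xi_j\le M\}}\ge2\mu q$. Since $e^u\le1+2u$ on $[0,1]$ and $\bbE[\xi_1]=\mu/2$, Chernoff's bound gives
\begin{equation}\label{exceptional}
\bbP(i\text{ is exceptional})\le(1+\mu/M)^qe^{-2\mu q/M}\le e^{-\ell^\gep}.
\end{equation}

\begin{lemma}\label{poor}
Let $J$ be an interval of $R$ integers with $|J\cap\cO|<q$, and let $I_i$ be the first stretch that it meets. Then $i$ is exceptional, and $J$ meets no stretch beyond $I_{i+q-1}$.
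\end{lemma}

\begin{proof}
Consecutive stretches are separated by a site of $\cO$, so $J$ meets at most $q$ stretches. The short ones among them cover more than $R-q\ge2\mu q$ sites.
\end{proof}

A subset of $\Z$ is \emph{dense} if it has at least $q$ points in every interval of $R$ integers. A function $v:\Z\to[0,\infty)$ is \emph{admissible} if
\[
v\le\exp\big(n_0^{-1}-q^{-a}\ind_{\cO'}\big)\qquad\text{for some dense set }\cO'.
\]
Given $v$, let $Q(x,y)$ be the sum of $\prod_{i=1}^nK(x_i-x_{i-1})\prod_{i=1}^{n-1}v(x_i)$ over all paths from $x$ to $y$. Define the forward and backward survival weights
\[
f_n(x):=\bE\Big[\prod_{i=1}^nv(x+\tau_i)\Big],\qquad g_n(y):=\bE\Big[\prod_{i=1}^nv(y-\tau_i)\Big],
\]
with $f_0=g_0=1$, and put $f:=\sum_{1\le n\le n_0}f_n$ and $g:=\sum_{1\le n\le n_0}g_n$.

\begin{lemma}\label{kernel}
For large $\ell$, uniformly in admissible $v$, the following hold.
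\begin{itemize}
\item[(i)] For all $n\ge0$, $f_n\le2e^{-n/\gl}$ and $g_n\le2e^{-n/\gl}$.
\item[(ii)] Let $s\ge0$. If $v=0$ on $(x,x+s]$, then $f(x)\le C\gl\bar K(s)$. If $v=0$ on $[y-s,y)$, then $g(y)\le C\gl\bar K(s)$.
\item[(iii)] For all $x<y$, $Q(x,y)\le\ell^{3+\ga}K(y-x)$.
\item[(iv)] If $y-x\ge\ell$, then $Q(x,y)\le K(y-x)\big(1+C/\ell+Cf(x)\big)\big(1+Cg(y)\big)$.
\end{itemize}
\end{lemma}

We first use this lemma, and prove it in Section \ref{sec:kernel}.

\subsection{Proof of Proposition \ref{reduction}}
We return to $\ell=1/\tf(h)$ and let $t\in\{t_h',t_h\}$. For small $h$, \eqref{hell} and the choice of $\gep$ give
\begin{equation}\label{choices}
h\le n_0^{-1},\qquad\gb\ge q^{-a},\qquad\ell^{1+\gep}M^{-2b}\le\ell^{-b-\gep},\qquad M<t_h'\le t_h\le Ct'_h .
\end{equation}
Call $i\in\cS_M$ \emph{crowded} if at least one of the following holds:
\begin{itemize}
\item $\xi_i>\ell^{1+\gep}$;
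\item $0<|j-i|\le\ell^{1+\gep}$ for some $j\in\cS_M$;
\item $\min(i,N+1-i)\le\ell^{1+\gep}$.
\end{itemize}
By the ergodic theorem, the number $m_N$ of crowded indices satisfies
\begin{equation}\label{crowded}
\limsup_{N\to\infty}\frac{m_N}N\le\bbP(\xi_1>\ell^{1+\gep})+2\ell^{1+\gep}\,\bbP(\xi_1>M)^2\le C\ell^{-b-\gep}.
\end{equation}
We will use that $I_i$ is at distance at least $|i-j|$ from $I_j$, at least $i$ from $0$, and at least $N+1-i$ from $T_N$.

\medskip\noindent
\emph{Step 1: removing the contacts outside long stretches.}
For a large enough constant $C_1$, set
\[
\phi(s):=1+C_1/\ell+C_1\gl\bar K(s),
\]
so that $1\le\phi\le\ell$ for small $h$. Define $Y_N^+(\cS)$ like $Y_N(\cS)$, with an extra factor $\phi(s)\phi(s')$ for each visited stretch. As before, $s$ and $s'$ count the sites of that stretch before its first contact and after its last one.

Let $\cX$ be the union of the short stretches $I_j$ such that $i\le j<i+q$ for some exceptional $i$. By Lemma \ref{poor}, $\cO':=\cO\cup\cX$ is dense. Take $v:=\exp(h-q^{-a}\ind_{\cO'})$ outside $B$ and $v:=0$ on $B$. By \eqref{choices}, $v$ is admissible, and $e^{h+\gb\go_x}\le v(x)e^{\ind_\cX(x)}$ for all $x\ge1$ outside $B$.

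In $Y_N$, fix the contacts in $B$ and sum over the other ones. Up to a global factor at most $e^{|\cX\cap[1,T_N]|}$, each transition between successively visited long stretches, or from $0$, or to $T_N$, gives a factor $Q(x,y)$. We apply Lemma \ref{kernel}(iii) to the first and last transitions, and to those that end in a crowded stretch. All other transitions have $y-x\ge\ell$, and we apply (iv) and (ii) to them. This gives
\[
Y_N\le e^{|\cX\cap[1,T_N]|}\,\ell^{(3+\ga)(m_N+2)}\,Y_N^+(\cS_M).
\]
Each exceptional index contributes at most $qM$ sites to $\cX$. So \eqref{exceptional}, \eqref{crowded} and the ergodic theorem give
\begin{equation}\label{step1}
\limsup_{N\to\infty}\frac1N\log\frac{Y_N}{Y_N^+(\cS_M)}\le C\ell^{-b-\gep}\log\ell .
\end{equation}

A stretch of length $n$ now has weight $W^+(n):=(\phi*\phi*z)(n-1)$ in place of $W(n)=(1*1*z)(n-1)$. We expand $\phi*\phi$ and use Lemma \ref{lemW} and $h\gl\le\ell^{-a\gep}$ to get, for all $n\ge1$,
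\begin{equation}\label{Wplus}
W^+(n)-W(n)\le C\Big(\frac{W(n)}\ell+\gl\ell\,e^{n/\ell}+\gl^2h\ell\,e^{n/\ell}\Big)\le C\ell^{-a\gep}\,\frac{\ell\,e^{n/\ell}}h .
\end{equation}

\medskip\noindent
\emph{Step 2: deleting the stretches of length at most $t$.}
Put
\[
u_n:=n+\big(\ell\,e^{n/\ell}/h\big)^{1/(1+\ga)},
\]
so that $W^+(n)\le Cu_n^{1+\ga}$ by \eqref{W} and \eqref{Wplus}. Extend $(\xi_i)$ to an i.i.d.\ sequence indexed by $\Z$, and let
\[
d_i:=\min\{|j-i|:\ j\ne i,\ \xi_j\ge\xi_i\}.
\]

We delete the indices of $\cS_M\setminus\cS_t$ in nondecreasing order of $\xi_i$. Suppose that $i$, with $\xi_i=n$, is being deleted from the current set $\cS$. Every $j\in\cS$ has $\xi_j\ge n$. Therefore $I_i$ is at distance at least $d:=\min(d_i,i,N+1-i)$ from $0$, from $T_N$ and from the other stretches indexed by $\cS$.

Erasing the contacts in $I_i$ turns a path that visits $I_i$ into a path counted in $Y_N^+(\cS\setminus\{i\})$. It replaces the incoming and outgoing jumps, of lengths $d',d''\ge d$, by one jump of length $D\le d'+d''+n$, and
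\[
\frac{K(d')K(d'')}{K(D)}\le C\Big(\frac{d'+d''+n}{d'd''}\Big)^{1+\ga}\le C\Big(\frac2d+\frac n{d^2}\Big)^{1+\ga}.
\]
The factors attached to the other stretches do not change, and the sum over the erased contacts gives $W^+(n)$. Thus, for a suitable constant $C_2$,
\[
\log\frac{Y_N^+(\cS)}{Y_N^+(\cS\setminus\{i\})}\le H(n,d):=\log\Big(1+C_2\Big(\frac{u_n}d+\frac{u_n^2}{d^2}\Big)^{1+\ga}\Big).
\]
Now $H(n,d)$ is a decreasing function of $d/u_n$ that is integrable on $(0,\infty)$. Hence
\begin{equation}\label{sumH}
\sum_{d\ge1}H(n,d)\le Cu_n .
\end{equation}

We bound $H(n,d)$ by $H(n,d_i)+H(t,i)+H(t,N+1-i)$. By \eqref{sumH}, the sum over $i$ of the last two terms stays bounded as $N\to\infty$. For the first term, note that $\bbP(d_0=j\mid\xi_0=n)\le2\,\bbP(\xi_1\ge n)$ for every $j\ge1$. The ergodic theorem, \eqref{xi} and \eqref{sumH} give
\begin{equation}\label{step2}
\limsup_{N\to\infty}\frac1N\log\frac{Y_N^+(\cS_M)}{Y_N^+(\cS_t)}\le\bbE\big[H(\xi_0,d_0)\ind_{\{M<\xi_0\le t\}}\big]\le C\sum_{M<n\le t}\frac{u_n}{n^{1+2b}} .
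\end{equation}

By \eqref{hell}, $\ell/h\le C\ell^{1+\ga}$, so $u_n\le C\ell^{1+\gep}$ for $n\le t'_h$. With \eqref{choices} we obtain
\begin{equation}\label{step2a}
\sum_{M<n\le t'_h}\frac{u_n}{n^{1+2b}}\le C\ell^{1+\gep}M^{-2b}\le C\ell^{-b-\gep}.
\end{equation}
By \eqref{balance}, $(\ell e^{t_h/\ell}/h)^{1/(1+\ga)}\le Ct_h^b$. Summing a geometric series gives $\sum_{n\le t_h}u_n\le t_h^2+C\ell\,t_h^b\le C\ell\,t_h^b$. Since $t_h\le Ct_h'$, it follows that
\begin{equation}\label{step2b}
\sum_{t'_h<n\le t_h}\frac{u_n}{n^{1+2b}}\le C\ell\,t_h^{-1-b}\le C\,\frac{\rho(t_h)}{\log\ell}.
\end{equation}

\medskip\noindent
\emph{Step 3: removing the factors $\phi$.}
We remove them from the stretches indexed by $\cS_t$, one stretch at a time. For a crowded index this divides the partition function by at most $\ell^2$.

Let $i\in\cS_t$ be not crowded, and fix all contacts outside $I_i$. These contacts, as well as $0$ and $T_N$, are at distance more than $\ell^{1+\gep}\ge\xi_i$ from $I_i$. So the product $K(d')K(d'')$ varies by at most a constant factor as the entry and exit points range over $I_i$. Since $\phi(s)\phi(s')-1\ge0$, the removal divides the partition function by at most
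\[
1+C\,\frac{W^+(\xi_i)-W(\xi_i)}{W(\xi_i)}\le1+C\ell^{-a\gep}.
\]
Here we used \eqref{Wplus}, \eqref{W} and $\xi_i/\ell\ge\gep\log\ell$. As $\bbP(\xi_1>t)\le C\ell^{-b}$, we obtain
\begin{equation}\label{step3}
\limsup_{N\to\infty}\frac1N\log\frac{Y_N^+(\cS_t)}{Y_N(\cS_t)}\le C\ell^{-b-\gep}\log\ell+C\ell^{-b-a\gep}.
\end{equation}

Add \eqref{step1}, \eqref{step2} and \eqref{step3}, and use $T_N/N\to\mu$. For $t=t_h'$, \eqref{step2a} gives \eqref{red1}. For $t=t_h$, \eqref{step2a} and \eqref{step2b} give \eqref{red2}.\qed

\subsection{Proof of Lemma \ref{kernel}}\label{sec:kernel}
(i) Like \cite[Lemmas 3.3 and 4.5]{BL}, this rests on the fact that $\tau$ cannot easily avoid a set of positive density. By symmetry it is enough to treat $f_n$.

Let $n_1:=\lceil q^a\log^2q\rceil$, and let $V$ be the number of $i\in[1,n_1]$ with $x+\tau_i\in\cO'$. If $\ga\ge1$, then $L_R\le R\le n_1$. If $\ga<1$, then $\bP(L_R>n_1)\le(1-\bar K(R))^{n_1}\le e^{-c\log^2q}$. The set $\cO'$ has at least $q$ points in $(x,x+R]$, so Lemma \ref{renewal}(ii) gives
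\[
\bE[V]\ge q\min_{1\le j\le R}\bP(j\in\tau)-R\,\bP(L_R>n_1)\ge c\,q^a(\log q)^{-2}.
\]
Since $V\le n_1$ and $q^{-a}\ge1/n_1$, we get, uniformly in $x$,
\[
\bE\big[e^{-q^{-a}V}\big]\le\bE\big[e^{-V/n_1}\big]\le1-\frac{\bE[V]}{2n_1}\le1-c(\log q)^{-4}.
\]
The Markov property gives $f_n(x)\le e^{n/n_0}(1-c(\log q)^{-4})^{\lfloor n/n_1\rfloor}$. This implies (i), because $n_1(\log q)^4=o(\gl)$ and $\gl\le n_0$.

\smallskip
(ii) The first jump must exceed $s$. Hence $f_n(x)\le e\,\bar K(s)\sup f_{n-1}$ for $n\ge1$, and we sum over $n$ using (i). The same argument applies to $g$.

\smallskip
(iii) Let $D:=y-x$. Consider the paths from $x$ to $y$ with $n$ jumps whose $(j+1)$-th jump has length at least $d$. Summing freely over the jumps before and after that one shows that their total weight is at most
\begin{equation}\label{cut}
K^+(d)\,f_j(x)\,g_{n-1-j}(y).
\end{equation}
Some jump has length at least $D/n$, and $K^+(D/n)\le Cn^{1+\ga}K(D)$. By (i), the paths with $n$ jumps therefore weigh at most
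\begin{equation}\label{crude}
Cn^{2+\ga}e^{-n/\gl}K(D).
\end{equation}
The sum over $n$ is at most $C\gl^{3+\ga}K(D)\le\ell^{3+\ga}K(D)$.

\smallskip
(iv) The path with one jump weighs $K(D)$. Since $n_0/\gl=\ell^{a\gep}$, \eqref{crude} shows that the paths with more than $n_0$ jumps weigh at most $K(D)/\ell$.

The remaining paths have $2\le n\le n_0\le D^{a-a\gep}$ jumps, and the product of the factors $v$ along any of them is at most $e$. Take $r$ from Lemma \ref{renewal}(iii), with $\gd=a\gep$ and $A=3+\ga$. The paths with no jump longer than $D/r$ weigh at most $Cn_0D^{-3-\ga}\le CK(D)/\ell$. By \eqref{cut}, the other ones weigh at most
\[
K^+(D/r)\sum_{\substack{0\le j,k\le n_0\\(j,k)\ne(0,0)}}f_j(x)g_k(y)\le CK(D)\big(f(x)+g(y)+f(x)g(y)\big).
\]
Adding the four contributions proves (iv).\qed

\section{Proof of Theorem \ref{contacts}}\label{sec:contacts}

In this section $h=0$ and $\gb>0$ is fixed. Constants may depend on $\gb$ and $\go$. We write $Z_N:=Z^{\go,\gb}_{N,0}$, and $Z_N(k)$ for the contribution of the event $\{L_N=k\}$ to $Z_N$.

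We need two facts about the environment. First, for $\nu\in(1+\ga,b(1+\ga))$,
\begin{equation}\label{series}
\sum_{i\ge1}\xi_i^\nu\,i^{-(1+\ga)}<\infty\qquad\text{almost surely.}
\end{equation}
Indeed, for $\theta\in(\frac1{1+\ga},1\wedge\frac b\nu)$, the moment of order $\theta$ of the series is at most $\bbE[\xi_1^{\nu\theta}]\sum_ii^{-(1+\ga)\theta}<\infty$. Fix such a $\nu$, and $\gep\in(0,1/10)$ so small that
\[
\nu':=\frac{(1-4\gep)\nu}{1+\ga}>1 .
\]
In the notation of Section \ref{sec:exc}, \eqref{series} implies that, for all large $\ell$,
\begin{equation}\label{far}
\min\{i:\xi_i>M\}\ge c\,\ell^{\nu'},\qquad\sum_{i:\,\xi_i>M}\xi_i\,i^{-(1+\ga)}\le CM^{1-\nu}.
\end{equation}

Second, for $X\ge1$ let $v_X:=e^{\gb\go}$ on $[1,X]\setminus B$ and $v_X:=0$ elsewhere. If no index $i\le X$ is exceptional, then $\cO\cup(X,\infty)$ is dense by Lemma \ref{poor}, and $v_X$ is admissible as soon as $q^{-a}\le\gb$. Below, $\ell$ and $X$ are fixed positive powers of an integer parameter. By \eqref{exceptional} and the Borel--Cantelli lemma, $v_X$ is then almost surely admissible for all large values of that parameter.

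\subsection{Upper bound on $p_k$}
Take $\ell=k^{1/a}$ and $X=k^{(\chi+2)/a}$, and apply Lemma \ref{kernel} to $v_X$. By Lemma \ref{renewal}(i), $\bP(\tau_k>X)\le k^{-\chi}$ for large $k$. On the event $\{\tau_k\le X\}$ we decompose according to the first contact in $B$, if there is one. This gives
\[
p_k\le k^{-\chi}+f_k(0)+\sum_{y\in B}Q(0,y).
\]
The second term is at most $2\exp(-k^{2\gep})$.

For the third term, set $S_k:=\sum_{j=0}^kp_j$. Since $n_0\le k$, we have $1+f(0)\le S_k$. A site $y$ of a long stretch $I_i$ satisfies $y\ge i\ge\ell$ by \eqref{far}. So Lemma \ref{kernel}(iv) gives
\[
Q(0,y)\le CS_k\,i^{-(1+\ga)}(1+g(y)).
\]
The ratio $\bE[\tau_1\wedge n]/n$ is nonincreasing in $n$. Hence Lemmas \ref{kernel}(ii) and \ref{renewal}(i) give
\[
\sum_{y\in I_i}(1+g(y))\le\xi_i+C\gl\,\bE[\tau_1\wedge\xi_i]\le\xi_i\big(1+C\gl M^{-a}\log M\big)\le\ell^{3\gep}\xi_i .
\]
By \eqref{far}, the third term is thus at most $CS_k\ell^{3\gep}M^{1-\nu}$.

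Given $\gd\in(0,\chi-1)$, we choose $\nu$ close to $b(1+\ga)$ and $\gep$ small, and obtain
\[
p_k\le S_k\,k^{-\chi+\gd}\qquad\text{for large }k.
\]
Then $S_k\le S_{k-1}/(1-k^{-\chi+\gd})$, so $(S_k)$ is bounded. Therefore $S<\infty$ and $p_k\le k^{-\chi+o(1)}$.

\subsection{Lower bound on $p_k$}
We use the strategy from the proof of the lower bound in \cite[Proposition 1.8]{BL}. Let $\gd>0$ be small and $n:=\lceil k^{1/a+\gd}\rceil$. The probability that no $i\le n^{b+\gd}$ has $\xi_i\ge2n$ is at most $\exp(-cn^\gd)$. So almost surely such an $i$ exists for all large $k$, and $T_i\le Cn^{b+\gd}$.

Require that $\tau_1$ be one of the first $n$ sites of $I_i$ and that $\tau_k-\tau_1\le n$. Then $\tau_1,\dots,\tau_k\in I_i$. By Lemma \ref{renewal}(i), this event has probability at least
\[
\tfrac12\,nK^-(T_i)\ge c\,n^{1-(b+\gd)(1+\ga)}.
\]
Letting $\gd\downarrow0$ completes the proof of (i). Since $\chi>b$, we have $T_i\le k^{\chi/a}$ for small $\gd$ and large $k$. Requiring also that the next jump exceed $N$ gives
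\begin{equation}\label{lowN}
Z_N(k)\ge k^{-\chi+o(1)}\bar K(N),\qquad\text{uniformly in }N\ge k^{\chi/a}.
\end{equation}

\subsection{The polymer of length $N$}
Choose $\vartheta\in(1/\nu',1)$, and take $\ell=N^\vartheta$ and $X=N$. By \eqref{far}, no long stretch meets $[1,N]$ when $N$ is large. Hence $Z_N(k)\le f_k(0)\le2e^{-k/\gl}$, and
\begin{equation}\label{many}
\sum_{k\ge N^{a\vartheta}}Z_N(k)\le CN^{-2-\ga}.
\end{equation}

Let now $k<N^{a\vartheta}$. On $\{L_N=k\}$ we have $\tau_{k+1}>N$. By Lemma \ref{renewal}(iii), outside an event of probability at most $CN^{-2-\ga}$, one of the first $k+1$ jumps exceeds $N/r$. If it is the last one, the contribution to $Z_N(k)$ is at most $p_k\bar K(N/r)$. If it is the $(j+1)$-th with $j<k$, we sum over its endpoint $N-d$ and find a contribution of at most
\[
p_jK^+(N/r)\sum_{d=0}^{N-1}\bP(L_d=k-j-1)\le p_jK^+(N/r)\,\bE[\tau_1\wedge N].
\]
Here we used that $L_d=m$ if and only if $\tau_m\le d<\tau_{m+1}$. Since $S<\infty$, summing over $j$ gives
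\begin{equation}\label{few}
Z_N(k)\le C_3\bar K(N)\big(p_k+N^{-a}\log N\big)
\end{equation}
for some constant $C_3$. By \eqref{many}, we may assume that \eqref{few} holds for all $k$.

For fixed $k$, write
\[
Z_N(k)=\bE\Big[e^{\gb\sum_{i\le k}\go_{\tau_i}}\,\bar K(N-\tau_k)\ind_{\{\tau_k\le N\}}\Big].
\]
We have $\bP(\tau_k=x)\le kK^+(x/k)$ and $\sum_{d\le N}\bar K(d)=o(N)$. So the event $\{\tau_k>N/2\}$ contributes $o(\bar K(N))$. Dominated convergence on its complement gives $Z_N(k)/\bar K(N)\to p_k$.

By \eqref{many} and \eqref{few},
\[
\frac{Z_N}{\bar K(N)}=\sum_{k\ge0}\min\Big(\frac{Z_N(k)}{\bar K(N)},\,C_3p_k\Big)+O\big(N^{a(\vartheta-1)}\log N\big).
\]
The right side tends to $S$ by dominated convergence, which proves (ii). If $N\ge k^{\chi/a}$, then $N^{-a}\log N\le Ck^{-\chi}\log k$. So (iii) follows from (i), (ii), \eqref{lowN} and \eqref{few}.\qed

\begin{rem}\label{boundary}
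Let $\ga>1$. By the second Borel--Cantelli lemma, $\xi_i\ge i^{1/b}$ for infinitely many $i$. For such an $i$, take $N=\max I_i$ and $1\le k\le\xi_i/(2\bE[\tau_1])$. Jumping directly into $I_i$ gives
\[
Z_N(k)\ge K^-(N)\sum_{0\le d<\xi_i}\bP(L_d=k-1)\ge K^-(N)\,\bP(\tau_{k-1}<\xi_i)\ge\tfrac12K^-(N).
\]
Along this sequence of $N$, we get $\bP^{\go,\gb}_{N,0}(L_N=k)\ge c/N$ for all $1\le k\le cN^{1/b}$. The range $k\le N^{1/\chi}$ in Theorem \ref{contacts}(iii) therefore cannot be extended to any larger power of $N$.
\end{rem}

\appendix
\section{Renewal results}

\subsection{Estimates under $\bP$}
The following bounds are classical, and (iii) is a form of the Fuk--Nagaev inequality \cite{Nagaev}. We include short proofs that cover all $\ga>0$.

\begin{lemma}\label{renewal}
Let $D\ge1$.
\begin{itemize}
\item[(i)] $\bE[\tau_1\wedge D]\le CD^{1-a}\log(2D)$ and $\bP(\tau_n\ge D)\le CnD^{-a}\log(2D)$.
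\item[(ii)] $\bP(j\in\tau)\ge c\,j^{a-1}(\log2j)^{-2}$ for all $j\ge1$.
\item[(iii)] For all $\gd,A>0$ there are $r\ge1$ and $C$, independent of $D$, such that for $n\le D^{a-\gd}$,
\[
\bP\Big(\tau_n\ge D,\ \max_{i\le n}(\tau_i-\tau_{i-1})\le D/r\Big)\le CD^{-A}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first bound follows from \eqref{K}. The second is Markov's inequality for $\sum_{i\le n}((\tau_i-\tau_{i-1})\wedge D)$.

(ii) For $\ga>1$ use the renewal theorem. For $\ga\le1$, at most one jump of a path from $0$ to $j$ exceeds $j/2$, so
\[
\bP(\tau_n=j)\ge n\,\bP(\tau_{n-1}<j/2)\,K^-(j).
\]
By (i), $\bP(\tau_{n-1}<j/2)\ge1/2$ for $n\le cj^\ga/\log(2j)$. Summing over these $n$ proves the claim for large $j$. Small $j$ are covered by $K>0$.

(iii) Let $U:=\tau_1\ind_{\{\tau_1\le D/r\}}$, and define $\theta\ge0$ by $e^{\theta D/r}=D^{\gd/2}$. By convexity, $e^{\theta U}\le1+rUD^{-1+\gd/2}$. By (i), the probability is at most
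\[
e^{-\theta D}\,\bE[e^{\theta U}]^n\le D^{-r\gd/2}\exp\big(CrD^{-\gd/2}\log(2D)\big).
\]
It is enough to take $r\ge2A/\gd$.
\end{proof}

\subsection{Proof of Lemma \ref{lemW}}
We use the usual analysis of the poles of a generating function (see \cite{G08} for pinning models), keeping track of uniformity in $h$. Write $\tf=\tf(h)$ and $\psi(\gz):=1-\bE[e^{-\gz\tau_1}]$, so that $\psi(\tf)=1-e^{-h}\sim h$. Then
\begin{equation}\label{gf}
\sum_{j\ge0}z(j)e^{-\gz j}=\frac1{\psi(\gz)-\psi(\tf)},\qquad\sum_{j\ge0}\bar K(j)e^{-\gz j}=\frac{\psi(\gz)}{1-e^{-\gz}},
\end{equation}
for $\Re\gz>\tf$ and $\Re\gz>0$ respectively. Consequently
\begin{equation}\label{contour}
W(n)=\frac1{2\pi i}\int_{2\tf-i\pi}^{2\tf+i\pi}\frac{e^{\gz(n-1)}\,\mathrm d\gz}{(1-e^{-\gz})^2(\psi(\gz)-\psi(\tf))}.
\end{equation}

As $\gz\to0$ with $\Re\gz>0$, uniformly in $\arg\gz$,
\begin{equation}\label{psi}
\psi(\gz)\sim\begin{cases}
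c_K\ga^{-1}\Gamma(1-\ga)\,\gz^\ga&\text{if }\ga<1,\\
c_K\,\gz\log(1/|\gz|)&\text{if }\ga=1,\\
\bE[\tau_1]\,\gz&\text{if }\ga>1.
\end{cases}
\end{equation}
All three cases use $|1-e^{-\gz j}|\le2\wedge|\gz|j$. The first is a Riemann sum approximation and the third is dominated convergence. In the second, $\psi(\gz)=\gz\sum_{j\le1/|\gz|}jK(j)+O(|\gz|)$.

Let $\mathcal R:=\{\tf/2\le\Re\gz\le2\tf,\ |\Im\gz|\le\pi\}$. On $\{\Re\gz\ge0,\ |\Im\gz|\le\pi\}$ the function $\psi$ is continuous and vanishes only at $0$. With \eqref{psi}, this provides $A$ such that, for small $h$,
\[
|\psi(\gz)|\ge2\psi(\tf)\qquad\text{whenever }\gz\in\mathcal R\text{ and }|\gz|\ge A\tf .
\]
Also by \eqref{psi}, $\psi(\tf u)/\psi(\tf)\to u^a$ locally uniformly in $\Re u>0$. In this half-plane, the only zero of $u^a-1$ is the simple zero $u=1$. By Hurwitz's theorem, for small $h$ the only zero of $\psi-\psi(\tf)$ in $\mathcal R$ is $\tf$, and it is simple. The same convergence gives $\psi'(\tf)\sim ah/\tf$, and $|\psi-\psi(\tf)|\ge ch$ on the left side of $\mathcal R$.

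Move the contour in \eqref{contour} to that side. The horizontal parts cancel by periodicity. The residue at $\tf$ is
\[
\frac{e^{\tf(n-1)}}{(1-e^{-\tf})^2\psi'(\tf)}=(1+o(1))\,\frac{e^{\tf n}}{ah\tf}.
\]
The remaining integral has modulus at most
\[
\frac{Ce^{\tf n/2}}h\int_{-\pi}^\pi\frac{\mathrm d\theta}{\tf^2+\theta^2}\le\frac{Ce^{\tf n/2}}{h\tf}.
\]
This proves \eqref{W}.

Multiplying the two identities in \eqref{gf} gives $(\bar K*z)(n)=1+\psi(\tf)\sum_{j\le n}z(j)$. Since $W(m)=\sum_{j<m}(m-j)z(j)$, we have
\[
\sum_{j\le n}z(j)\le W(n+\lceil\ell\rceil)/\ell\le Ce^{n/\ell}/h .
\]
This gives the first bound in \eqref{Kz}. The second follows from \eqref{gf} at $\gz=\tf$.\qed

\end{document}
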